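\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\nbr}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Expl}{Expl}

\title{A Short Proof for Equilibrium with Internal Transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Payments between players can stabilize outcomes that are not Nash equilibria. Liu, Farina and Ozdaglar formalized this as \emph{Self-Enforcing Transfer Equilibrium} (SETE). For polymatrix games, they proved that stationary points of the social welfare yield a SETE, that projected gradient ascent computes an approximate one, and that the players can learn one from bandit feedback. We give a short, self-contained proof of all three guarantees, for the same algorithms and with smaller error bounds. The hardest of them, the learning guarantee, was proved with a Moreau envelope. We use no envelope and no proximal point. Instead, we freeze an explicit unilateral deviation and observe that its advantage over the current strategy profile grows geometrically unless welfare increases. Both quantities are bounded, so the advantage must have been small from the start. The proof also improves the learning guarantee from $O(T^{-1/6})$ to $O(T^{-1/5})$.
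\end{abstract}

\section{Introduction}

Nash equilibrium can have poor social welfare, and it can be hard to compute. \citet{LFO26} address both problems by letting players pay one another for not deviating. In their Self-Enforcing Transfer Equilibrium (SETE), the payments that a player receives cover any gain from deviating, and nobody pays more than the damage that the recipients could cause.

Their main result for polymatrix games has three parts: stationary points of the social welfare can be supported as a SETE, projected gradient ascent finds an approximate SETE, and so does a decentralized dynamic with bandit feedback. The last part is the difficult one, because noisy projected steps need not increase welfare, even in expectation.

\begin{example}\label{ex:loss}
Two players have two actions each. Both get utility $1$ if both take the first action, and $1/2$ otherwise. Start the dynamic of Section~\ref{sec:learning} at the social optimum, with exploration factor $\gamma$ and learning rate $\eta\le 2\gamma$. Each player tries the second action with probability $\gamma/2$ and then shifts mass $\eta/(2\gamma)$ onto it. Otherwise, the projection cancels the player's update. In one step, the expected welfare falls from $2$ to $1+(1-\eta/4)^2$.
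\end{example}

This loss has order $\eta$, which is also the order of the progress that a gradient step can make. The standard remedy, which \citet{LFO26} adopt, is to track the Moreau envelope of the welfare. That bounds the distance from an iterate to its proximal point. The distance is then converted into a bound on the length of an exact projected gradient step, and this length into a bound on the gain from deviating. We ask:
\begin{quote}
Can the gain from deviating be bounded directly?
\end{quote}
It can, if we hold the deviation fixed while the dynamic moves on.

\subsection{Contributions}

\paragraph{Decentralized Learning} A player who moves part of the way toward a welfare-improving action gains welfare linearly in the step size, while the squared distance traveled is quadratic in it. Call the gain minus a multiple of the squared distance the \emph{advantage} of the deviation. A gradient step multiplies the advantage of any fixed deviation by a factor larger than one, up to noise and the change in welfare. The changes in welfare telescope, and a bounded quantity cannot grow geometrically. This proves Theorem~\ref{thm:learning}.

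\paragraph{Stationary Points and Efficient Computation} The same partial deviation reduces the analysis of exact gradient ascent to one chain of inequalities (Theorem~\ref{thm:computation}). The statement about stationary points follows by sending the step size in their definition to zero (Theorem~\ref{thm:stationary}).

\paragraph{Comparison with the Original Proof} We need neither the envelope, nor strong concavity and optimality conditions for the proximal problem, nor the two conversions described above. No exploration bias has to be carried through the recursion. Table~\ref{tab:comparison} compares the guarantees. The payment rule and the moment computation for the estimator come from \citet{LFO26}, and we prove what we need about both. We do not revisit their results on the augmented game and on mediation, which already have short proofs.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.7}
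\begin{tabular}{@{}lcc@{}}
\toprule
 & \citet{LFO26} & This paper\\
\midrule
$\epsilon$-stationary point & $3\epsilon$ & $\sqrt2\,\epsilon$\\
Exact gradients & $3\sqrt{\frac{2N}{\eta T}}$ & $2\sqrt{\frac{N}{\eta T}}$\\
Bandit feedback & $18\sqrt{\frac{N}{4\eta T}+\frac{\eta}{2\gamma}N^4A^3+4N^4A^2\gamma}$ & $\sqrt{\frac{8N}{\eta T}+\frac{4\eta}{\gamma}N^4A^3}+3N\gamma$\\
\bottomrule
\end{tabular}
\caption{Approximation error of the SETE, for $N$ players with at most $A$ actions each. The last two rows concern the best of $T$ iterates, and the last row is in expectation.}
\label{tab:comparison}
\end{table}

\section{Related Work}

\paragraph{Internal Transfers.} The closest work is \citet{LFO26}, to whom the solution concept, both algorithms, and the original versions of our three theorems are due. Their model builds on the games with side payments of \citet{JW05}.

\paragraph{Moreau Envelopes.} \citet{DD18} introduced the envelope analysis of projected stochastic gradient methods. \citet{PSVWC23} used it for congestion games, obtaining the rate $O(T^{-1/5})$ for a related algorithm, and \citet{LFO26} follow their argument. \citet{CDLWZ25} use the envelope as a potential for regret against moving comparators. Our one-step estimate \eqref{eq:distance} is the inequality of \citet{Z03} combined with smoothness. \citet{DD18} apply the same estimate at the proximal point, which they reselect at every step, and the advantage of that point appears in their proof. Indeed, maximizing the advantage over all deviations gives the envelope minus the objective. Our contribution is to keep an explicit, suboptimal comparator fixed and to close the argument by geometric growth.

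\paragraph{Analyses without Envelopes.} \citet{ZL25} analyze projected stochastic gradient descent through a continuous-time approximation, with a different stationarity measure and a slower rate than \citet{DD18}. Online-to-nonconvex conversions \citep{CMO23,BK26} use regret over windows of time, in order to design new algorithms. Our partial deviation is the classical step of \citet{FW56}, restricted to one player. Using such a point as a test point for a gradient step is also standard \citep{N13}.

\section{Preliminaries}

\paragraph{Basics.} We write $[N]=\{1,\dots,N\}$, $\nbr{\cdot}$ for the Euclidean norm, and $\Delta^S$ for the simplex over a finite set $S$, which has diameter at most $\sqrt2$. The Euclidean projection $z'=\Proj_\Omega(z)$ onto a closed convex set $\Omega$ satisfies
\begin{equation}\label{eq:projection}
\inner{z-z'}{y-z'}\le0\qquad\text{and}\qquad\nbr{y-z'}\le\nbr{y-z}\qquad\text{for all }y\in\Omega.
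\end{equation}
Following \citet{LFO26}, $x\in\Omega$ is an \emph{$\epsilon$-stationary point} of $f$ if $\nbr{\Proj_\Omega(x+\lambda\nabla f(x))-x}\le\lambda\epsilon$ for all $\lambda>0$.

\paragraph{Polymatrix Games.} The players $[N]$ are the vertices of a simple undirected graph. Player $i$ has neighbors $\cN(i)$ and an action set $\cA_i$ of size at most $A$. Strategy profiles are the points of $\cX\coloneqq\prod_i\Delta^{\cA_i}$, and actions are identified with vertices of the simplices. The utilities and the social welfare are
\[
\cU_i(\pi)=\sum_j\pi_i^\top\cU_{i,j}\pi_j,\qquad SW(\pi)=\sum_i\cU_i(\pi),
\]
where the matrix $\cU_{i,j}$ has entries in $[0,1]$ and is zero unless $j\in\cN(i)$. As in \citet{LFO26}, utilities are normalized so that $\cU_i(\pi)\in[0,1]$.

\paragraph{Social Welfare.} Let $Q$ be the symmetric matrix with blocks $Q_{i,j}\coloneqq\cU_{i,j}+\cU_{j,i}^\top$. For $\pi,\mu\in\cX$,
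\begin{equation}\label{eq:bilinear}
\inner{Q\pi}{\mu}=\sum_i\big(\cU_i(\mu_i,\pi_{-i})+\cU_i(\pi_i,\mu_{-i})\big)\in[0,2N].
\end{equation}
In particular, $SW(\pi)=\frac12\inner{Q\pi}{\pi}$ and $\nabla SW(\pi)=Q\pi$.\footnote{\citet{LFO26} also write the gradient with coordinates $SW(a_i,\pi_{-i})$. This differs from $Q\pi$ by a constant within each player's block, which changes no projection onto $\cX$.} Let $\beta\coloneqq NA$. We call a differentiable function $f\colon\cX\to[0,2N]$ \emph{admissible} if it is affine in each $\pi_i$ separately and
\begin{equation}\label{eq:smooth}
\big|f(\mu)-f(\pi)-\inner{\nabla f(\pi)}{\mu-\pi}\big|\le\beta\nbr{\mu-\pi}^2\qquad\text{for all }\pi,\mu\in\cX.
\end{equation}
The function $SW$ is admissible: the entries of $Q$ lie in $[0,2]$, so $\frac12|\inner{Qd}{d}|\le\nbr{d}_1^2\le NA\nbr{d}^2$ for every vector $d$. For admissible $f$, the largest gain from a unilateral deviation is
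\[
\Gap_f(\pi)\coloneqq\max_{i\in[N],\,a_i\in\cA_i}f(a_i,\pi_{-i})-f(\pi)\in[0,2N].
\]

\section{Self-Enforcing Transfer Equilibrium (SETE)}

\begin{definition}[\citealp{LFO26}]
A profile $\pi\in\cX$ and nonnegative payments $(p_{i\to j})_{i\ne j}$ form an \emph{$\epsilon$-approximate SETE} if, for every player $i$ and every $S\subseteq[N]\setminus\{i\}$,
\begin{align}
\max_{a_i}\cU_i(a_i,\pi_{-i})&\le\cU_i(\pi)+\sum_{j\ne i}p_{j\to i}+\epsilon,\tag{Stability}\label{eq:stable}\\
\sum_{j\in S}p_{i\to j}&\le\cU_i(\pi)-\min_{a_S}\cU_i(a_S,\pi_{-S}).\tag{Compatibility}\label{eq:compatible}
\end{align}
They form a \emph{SETE} if this holds with $\epsilon=0$.
\end{definition}

Throughout, we use the payments of \citet{LFO26} and measure the resulting exploitability:
\begin{align*}
p_{i\to j}(\pi)&\coloneqq\cU_i(\pi)-\min_{a_j}\cU_i(a_j,\pi_{-j})\ge0,\\
\Expl(\pi)&\coloneqq\max_{i,\,a_i}\Big(\cU_i(a_i,\pi_{-i})-\cU_i(\pi)-\sum_{j\ne i}p_{j\to i}(\pi)\Big).
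\end{align*}
The next lemma is their reduction from equilibrium to welfare.

\begin{lemma}\label{lem:payments}
For every $\pi\in\cX$, the pair $(\pi,p(\pi))$ satisfies \eqref{eq:compatible}, and $\Expl(\pi)\le\Gap_{SW}(\pi)$.
\end{lemma}

\begin{proof}
With $\pi_i$ fixed, $\cU_i$ is a sum of terms that each depend on one other player. The minimum over $a_S$ can be taken term by term, so \eqref{eq:compatible} holds with equality. Next, $-p_{j\to i}(\pi)\le\cU_j(a_i,\pi_{-i})-\cU_j(\pi)$ for every $a_i$. Summing over $j\ne i$ and adding $\cU_i(a_i,\pi_{-i})-\cU_i(\pi)$ gives the second claim.
\end{proof}

Thus $(\pi,p(\pi))$ is an $\epsilon$-approximate SETE whenever $\Expl(\pi)\le\epsilon$, and it remains to bound $\Gap_{SW}$.

\section{Efficient Computation of SETE in Polymatrix Games}

\subsection{Connection to the Social Welfare}

\begin{theorem}\label{thm:stationary}
If $\pi$ is an $\epsilon$-stationary point of $SW$, then $(\pi,p(\pi))$ is a $\sqrt2\,\epsilon$-approximate SETE.
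\end{theorem}

The case $\epsilon=0$ covers every socially optimal profile.

\begin{proof}
Let $\mu=(a_i,\pi_{-i})$ and $\pi^\lambda=\Proj_\cX(\pi+\lambda\nabla SW(\pi))$, so that $\nbr{\pi^\lambda-\pi}\le\lambda\epsilon$. By \eqref{eq:projection},
\[
\inner{\nabla SW(\pi)}{\mu-\pi^\lambda}\le\tfrac1\lambda\inner{\pi^\lambda-\pi}{\mu-\pi^\lambda}\le\epsilon\nbr{\mu-\pi^\lambda}.
\]
Let $\lambda\to0$. Since $SW$ is affine in $\pi_i$, we get $SW(\mu)-SW(\pi)\le\epsilon\nbr{\mu-\pi}\le\sqrt2\,\epsilon$. Now apply Lemma~\ref{lem:payments}.
\end{proof}

\subsection{Projected Gradient Ascent}

\begin{theorem}\label{thm:computation}
Let $0<\eta\le\frac1{2NA}$, $\pi^{(1)}\in\cX$, and $\pi^{(t+1)}=\Proj_\cX\big(\pi^{(t)}+\eta\nabla SW(\pi^{(t)})\big)$. For every $T\ge1$, some $t^*\in[T]$ satisfies
\[
\Expl(\pi^{(t^*)})\le2\sqrt{\frac N{\eta T}}.
\]
\end{theorem}

With $\eta=\frac1{2NA}$, an $\epsilon$-approximate SETE is therefore found within $\lceil8N^2A/\epsilon^2\rceil$ iterations. This theorem and the learning guarantee both use the following lemma.

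\begin{lemma}[Partial Deviation]\label{lem:partial}
Let $f$ be admissible, $\rho\ge\beta$, and $\pi\in\cX$. There is a profile $\mu\in\cX$, differing from $\pi$ in at most one player's strategy, such that
\[
f(\mu)-f(\pi)-\rho\nbr{\mu-\pi}^2\ge\frac{\Gap_f(\pi)^2}{8\rho}.
\]
\end{lemma}

\begin{proof}
Let $(i,a_i)$ attain $G\coloneqq\Gap_f(\pi)$, with ties broken in a fixed order. Replace $\pi_i$ by $(1-\alpha)\pi_i+\alpha a_i$, where $\alpha=G/(4\rho)\in[0,1]$. Then $f$ increases by exactly $\alpha G$, the squared distance is at most $2\alpha^2$, and $\alpha G-2\rho\alpha^2=G^2/(8\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:computation}]
Write $\pi=\pi^{(t)}$ and $\pi'=\pi^{(t+1)}$. Take $\mu$ from Lemma~\ref{lem:partial} with $f=SW$ and $\rho=\frac1{2\eta}\ge\beta$. Then
\begin{align*}
SW(\pi')-SW(\pi)&\overset{(i)}{\ge}\inner{\nabla SW(\pi)}{\pi'-\pi}-\rho\nbr{\pi'-\pi}^2\\
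&\overset{(ii)}{\ge}\inner{\nabla SW(\pi)}{\mu-\pi}-\rho\nbr{\mu-\pi}^2\overset{(iii)}{\ge}\frac\eta4\Gap_{SW}(\pi)^2.
\end{align*}
Step $(i)$ is \eqref{eq:smooth}. Step $(ii)$ holds because the projection $\pi'$ maximizes this quadratic over $\cX$. Step $(iii)$ is Lemma~\ref{lem:partial}, since the inner product equals $SW(\mu)-SW(\pi)$ when only one player moves. Summing over $t$ gives $\sum_{t=1}^T\Gap_{SW}(\pi^{(t)})^2\le4N/\eta$, and Lemma~\ref{lem:payments} finishes the proof.
\end{proof}

\section{Learning in Polymatrix Games}\label{sec:learning}

We now turn to Algorithm~1 of \citet{LFO26}. It has parameters $\eta>0$ and $\gamma\in(0,1]$, and starts from any $\pi^{(1)}\in\cX$. Let $\nu\in\cX$ be the profile of uniform strategies. Timestep $t$ consists of three steps.
\begin{enumerate}
\item The players independently draw $a_i^{(t)}\sim\pi_i^{e,(t)}$, where $\pi^{e,(t)}\coloneqq(1-\gamma)\pi^{(t)}+\gamma\nu$.
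\item Player $i$ pays each neighbor $j$ the amount $\tilde p_{i\to j}^{(t)}\coloneqq\cU_{i,j}(a_i^{(t)},a_j^{(t)})-\min_{a_j}\cU_{i,j}(a_i^{(t)},a_j)$.
\item Player $i$ observes $r_i^{(t)}\coloneqq\sum_{j\in\cN(i)}\big(\cU_{i,j}(a_i^{(t)},a_j^{(t)})+\tilde p_{j\to i}^{(t)}\big)$ and sets
\[
\pi_i^{(t+1)}=\Proj_{\Delta^{\cA_i}}\big(\pi_i^{(t)}+\eta\tilde u_i^{(t)}\big),\qquad\text{where}\quad\tilde u_i^{(t)}(a_i)\coloneqq\frac{\mathbf 1\{a_i=a_i^{(t)}\}}{\pi_i^{e,(t)}(a_i)}\,r_i^{(t)}.
\]
\end{enumerate}
Jointly, the update is $\pi^{(t+1)}=\Proj_\cX(\pi^{(t)}+\eta\tilde u^{(t)})$.

\begin{theorem}\label{thm:learning}
For every $T\ge1$, $\gamma\in(0,1]$, and $\eta>0$,
\[
\frac1T\sum_{t=1}^T\EE\big[\Expl(\pi^{(t)})\big]\le\sqrt{\frac{8N}{\eta T}+\frac{4\eta}{\gamma}N^4A^3}+3N\gamma.
\]
In particular, $\EE[\Expl(\pi^{(t^*)})]$ obeys this bound for some $t^*\in[T]$.
\end{theorem}

Every pair $(\pi^{(t)},p(\pi^{(t)}))$ satisfies \eqref{eq:compatible} by Lemma~\ref{lem:payments}. Moreover, the square of the bound is at most
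\[
\frac{16N}{\eta T}+\frac{8\eta}\gamma N^4A^3+18N^2\gamma^2\le18^2\Big(\frac N{4\eta T}+\frac\eta{2\gamma}N^4A^3+4N^4A^2\gamma\Big).
\]
Hence Theorem~\ref{thm:learning} implies the learning theorem of \citet[Section~6]{LFO26}, without its restriction $\eta\le\frac1{2NA}$. The choice $\gamma=T^{-1/5}$ and $\eta=\Theta(T^{-3/5})$ gives the rate $O(T^{-1/5})$.

\begin{proof}
Define
\[
W(\pi)\coloneqq(1-\gamma)\,SW(\pi)+\gamma\inner{Q\nu}{\pi},\qquad\text{so that}\qquad\nabla W(\pi^{(t)})=Q\pi^{e,(t)}.
\]
By \eqref{eq:bilinear}, $W$ is a convex combination of $SW$ and a linear function with values in $[0,2N]$. So $W$ is admissible, and $W-SW$ takes values in $[-N\gamma,2N\gamma]$. With Lemma~\ref{lem:payments}, this gives
\begin{equation}\label{eq:toW}
\Expl(\pi)\le\Gap_{SW}(\pi)\le\Gap_W(\pi)+3N\gamma.
\end{equation}
Let $\EE_t$ denote expectation given the history before timestep $t$. The dynamic is unbiased stochastic gradient ascent on $W$, in the following sense.

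\begin{lemma}\label{lem:estimator}
For every $t$ and every $\mu\in\cX$,
\[
\inner{\EE_t\tilde u^{(t)}}{\mu-\pi^{(t)}}=\inner{\nabla W(\pi^{(t)})}{\mu-\pi^{(t)}}\qquad\text{and}\qquad\EE_t\nbr{\tilde u^{(t)}}^2\le\sigma^2\coloneqq N^3A^2/\gamma.
\]
\end{lemma}

This is the usual importance-sampling computation, given in Appendix~\ref{app:estimator}. Define the \emph{advantage} of $\mu$ over $\pi$ by
\[
H(\mu,\pi)\coloneqq W(\mu)-W(\pi)-\beta\nbr{\mu-\pi}^2\le2N.
\]
For any $\mu\in\cX$ that is determined by the history before timestep $t$,
\begin{align}
\EE_t\nbr{\mu-\pi^{(t+1)}}^2&\overset{(i)}{\le}\nbr{\mu-\pi^{(t)}}^2-2\eta\inner{\nabla W(\pi^{(t)})}{\mu-\pi^{(t)}}+\eta^2\sigma^2\notag\\
&\overset{(ii)}{\le}\nbr{\mu-\pi^{(t)}}^2-2\eta H(\mu,\pi^{(t)})+\eta^2\sigma^2.\label{eq:distance}
\end{align}
In $(i)$ we drop the projection by \eqref{eq:projection}, expand the square, and use Lemma~\ref{lem:estimator}. Step $(ii)$ is \eqref{eq:smooth}. Substituting \eqref{eq:distance} into the definition of $H$ shows that the advantage compounds:
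\begin{equation}\label{eq:compound}
\EE_tH(\mu,\pi^{(t+1)})\ge(1+2\beta\eta)\,H(\mu,\pi^{(t)})-\EE_t\big[W(\pi^{(t+1)})-W(\pi^{(t)})\big]-\beta\eta^2\sigma^2.
\end{equation}

For the analysis, let the dynamic run forever with the same $\eta$ and $\gamma$. This does not affect the first $T$ iterates. Let $\mu^{(s)}$ be the partial deviation from $\pi^{(s)}$ given by Lemma~\ref{lem:partial} with $f=W$ and $\rho=\beta$. The average advantage of these deviations $k\ge0$ timesteps later is
\[
h_k\coloneqq\frac1T\sum_{s=1}^T\EE\,H(\mu^{(s)},\pi^{(s+k)}).
\]
Since $\mu^{(s)}$ is a function of $\pi^{(s)}$, we may apply \eqref{eq:compound} with $\mu=\mu^{(s)}$ and $t=s+k$. Take expectations and average over $s\in[T]$. The increments of $W$ sum to $W(\pi^{(T+k+1)})-W(\pi^{(k+1)})\le2N$, so
\[
h_{k+1}\ge(1+2\beta\eta)\,h_k-c\qquad\text{for all }k\ge0,\qquad\text{where }c\coloneqq\frac{2N}T+\beta\eta^2\sigma^2.
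\]
The number $h\coloneqq\sup_kh_k\le2N$ is finite. Taking suprema gives $h\ge(1+2\beta\eta)h-c$, that is, $h\le c/(2\beta\eta)$. By Lemma~\ref{lem:partial},
\[
\frac1T\sum_{s=1}^T\EE\big[\Gap_W(\pi^{(s)})^2\big]\le8\beta h_0\le8\beta h\le\frac{4c}\eta=\frac{8N}{\eta T}+\frac{4\eta}\gamma N^4A^3.
\]
The theorem follows from Jensen's inequality and \eqref{eq:toW}.
\end{proof}

\section{Conclusion}

We have reproved, with sharper bounds, the three polymatrix guarantees of \citet{LFO26}. Both convergence proofs compare the iterates with a partial deviation by one player. With exact gradients, the very next step gains at least the penalized value of that deviation. With bandit feedback the next step may lose welfare, as in Example~\ref{ex:loss}, but an advantage that is not converted into welfare compounds, and boundedness forces it to be small on average.

\appendix

\section{Omitted Proof in Section~\ref{sec:learning}}\label{app:estimator}

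\begin{proof}[Proof of Lemma~\ref{lem:estimator}]
By the definition of the payments,
\[
r_i^{(t)}=\sum_jQ_{i,j}(a_i^{(t)},a_j^{(t)})-\sum_j\min_{b\in\cA_i}\cU_{j,i}(a_j^{(t)},b).
\]
The second sum does not involve $a_i^{(t)}$, and the players sample independently. Therefore,
\[
\EE_t\tilde u_i^{(t)}(a_i)=\EE_t\big[r_i^{(t)}\bigm|a_i^{(t)}=a_i\big]=(Q\pi^{e,(t)})_i(a_i)-c_i^{(t)},
\]
where $c_i^{(t)}$ does not depend on $a_i$. The coordinates of $\mu_i-\pi_i^{(t)}$ sum to zero, so $c_i^{(t)}$ drops out of the inner product. This proves the first claim.

Player $i$ has utility in $[0,1]$ and receives at most $N-1$ payments, each in $[0,1]$, so $r_i^{(t)}\in[0,N]$. Hence $\EE_t\big[\tilde u_i^{(t)}(a_i)^2\big]\le N^2/\pi_i^{e,(t)}(a_i)\le N^2A/\gamma$. Summing over the at most $NA$ coordinates proves the second claim.
\end{proof}

\end{document}
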